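# Rates of closing of the energy gap in quantum XY and XXZ models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the energy gap of XY and XXZ models in a transverse field can close along a series of system sizes $N$. From the Lee–Yang theorem we prove that, on any graph, the two lowest levels have opposite parity. For isotropic models the gap is then exactly twice the distance from the field to the nearest of $N$ level crossings, and for almost every field it eventually exceeds $N^{-2}(\ln N)^{-1-\epsilon}$. Translation-invariant models, integrable or not, nevertheless have a dense uncountable set of fields at each of which the gap closes polynomially, exponentially or factorially, depending on the series of sizes. For the XX chain this settles a conjecture of Okuyama, Yamanaka, Nishimori and Rams. For the XX and XXZ chains we find the exact threshold between typical and exceptional rates, and the Hausdorff dimension of the exceptional sets.

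## I. Introduction

At a quantum phase transition, the gap $\Delta_N$ between the two lowest levels tends to zero as the size $N$ grows. The usual rule is that it does so as a power of $N$ at a continuous transition and exponentially at a first order one. The distinction matters for quantum annealing [1], whose running time is controlled by the smallest gap met along the way.

The rule has exceptions. Suitable boundary conditions give a power law at a first order transition [2]. In the infinite-range XY model, the choice of the field and of the series of sizes can make the closing polynomial, exponential or factorial [3]. Okuyama, Yamanaka, Nishimori and Rams [4] examined the XX chain in a transverse field $\Gamma$, whose level crossings and size modulations had also been studied in Ref. [5]. They obtained

$$\Delta_N=\frac{\pi\sqrt{1-\Gamma^2}}{N}\,\bigl|2\{N\phi/\pi\}-1\bigr|+O(N^{-2}),\qquad \phi=\arccos\Gamma, \tag{1}$$

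where $\{\cdot\}$ is the fractional part. They conjectured that exponential closing can be arranged in this chain too, and asked whether the continuous symmetry causes the anomaly. Equation (1) cannot decide the conjecture, because it gives no information below the scale $N^{-2}$.

Interacting models present a further obstacle. The Bethe ansatz gives the finite-size energies of chosen states of the XXZ chain, including oscillating $1/N$ terms [6], and Kozlowski made such expansions rigorous [7]. A lower bound on the gap, however, must also exclude all other states.

The strongest general bounds known to us come from the quantum Lee–Yang theorem [8]. Rayudu and Takahashi [9] and Bravyi, Gosset, Liu and Wong [10] proved that a longitudinal field $h$ opens a gap, with the optimal bound $2|h|$ in Ref. [10]. These bounds vanish at the transition point $h=0$. By related methods, Jiang and Wei [11] showed that the lowest energies of the magnetization sectors form a convex sequence.

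In this paper we first treat the point $h=0$ on an arbitrary graph, and obtain an exact formula for the gap of isotropic models. We then show that the conjectured exponential closing does occur, also without integrability and in higher dimensions, but only for a set of fields of Hausdorff dimension zero. For the XX and XXZ chains we classify all monotone rates of closing.

Section II identifies the two lowest levels. Section III derives the size dependence of the gap. Section IV gives consequences for correlations and annealing, and Sec. V concludes. Three longer derivations are placed in the appendices.

## II. The Hamiltonian and its two lowest levels

We consider $N\ge2$ spins with

$$H=-\sum_{i<j}\bigl(J^x_{ij}\sigma^x_i\sigma^x_j+J^y_{ij}\sigma^y_i\sigma^y_j+J^z_{ij}\sigma^z_i\sigma^z_j\bigr)-\sum_i(\Gamma+b_i)\sigma^z_i-h\sum_i\sigma^x_i . \tag{2}$$

The coefficients are real and satisfy

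$$J^x_{ij}\ge\max\bigl(|J^y_{ij}|,|J^z_{ij}|\bigr). \tag{3}$$

We call the model *isotropic* if $J^x_{ij}=J^y_{ij}\equiv J_{ij}$. The chain of Ref. [4] has $J^{x,y}=(1\pm\gamma)/2$ on the bonds of a ring and $J^z=b_i=0$. After a sublattice rotation, the isotropic class also contains the Heisenberg antiferromagnet on every bipartite graph.

We set $h=0$ until Sec. IV. The gap $\Delta_N$ always means the difference between the two lowest eigenvalues of $H$ on the whole Hilbert space, counted with multiplicity.

### A. Parity of the first excited state

The parity $\prod_i\sigma^z_i$ commutes with $H$. Let $E^\pm_0\le E^\pm_1$ be the two lowest eigenvalues of parity $\pm$.

**Theorem 1.** *Under condition (3), $E_1^+\ge E_0^-$ and $E_1^-\ge E_0^+$. Consequently $\Delta_N=|E_0^+-E_0^-|$.*

Label the $\sigma^z$ basis by the set $S$ of down spins, and represent a vector $v$ by the polynomial $\sum_S v(S)\prod_{i\in S}z_i$. Call a polynomial *stable* if it is nonzero whenever $\operatorname{Re}z_i>0$ for all $i$. We use the Lee–Yang theorem [8] in the following form, whose derivation is recalled in Appendix A:

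$$e^{-tH}\text{ maps stable polynomials to stable polynomials for all }t\ge0. \tag{4}$$

*Proof of Theorem 1.* The matrix $H$ is real. Choose a real orthonormal eigenbasis with energies $\mathcal E_k$, parities $p_k$ and polynomials $f_k$, so that $f_k(-z)=p_kf_k(z)$. Fix $w\in\mathbb C^N$ with all $\operatorname{Re}w_i>0$. The polynomial $\prod_i(1+w_iz_i)$ is stable. By (4), so is its image

$$F(z)=\sum_k e^{-t\mathcal E_k}f_k(w)f_k(z). \tag{5}$$

Write $w=x+iy$. The one-variable polynomial $s\mapsto F(sx+iy)$ has no zero with $\operatorname{Re}s>0$. Each of its zeros is therefore at least as close to $-1$ as to $1$, which gives $|F(-\bar w)|\le|F(w)|$. This is the classical Hermite–Biehler inequality. With $a_k=e^{-t\mathcal E_k}f_k(w)^2$, it reads

$$\Bigl|\sum_k p_k|a_k|\Bigr|\le\Bigl|\sum_k a_k\Bigr| .$$

Let $k=0,1$ label the two lowest even states. The triangle inequality gives

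$$|a_0|+|a_1|-|a_0+a_1|\;\le\;\sum_{p_k=+}|a_k|-\Bigl|\sum_{p_k=+}a_k\Bigr|\;\le\;2\sum_{p_k=-}|a_k| . \tag{6}$$

The ratio $f_1/f_0$, which also plays a central role in Ref. [10], is not constant. By the open mapping theorem we can choose $w$ so that $f_0(w)\neq0$ and $f_1(w)^2/f_0(w)^2$ is not real. The angle $\beta$ between $a_0$ and $a_1$ is then nonzero and independent of $t$. Since

$$(|a_0|+|a_1|)^2-|a_0+a_1|^2=2|a_0||a_1|(1-\cos\beta),$$

the left side of (6) is at least $\frac12(1-\cos\beta)\min(|a_0|,|a_1|)$. Hence $c\,e^{-tE_1^+}\le C e^{-tE_0^-}$ for all $t\ge0$, with constants $c,C>0$. Letting $t\to\infty$ proves $E_1^+\ge E_0^-$. The same argument applies with the parities exchanged. ∎

Condition (3) cannot be dropped. For two spins with $J^x=J^y=1$, $J^z>1$ and no field, both even levels lie below the odd ones.

### B. Exact gap of isotropic models

An isotropic model conserves the number $n$ of down spins. Let $E_n$ be the lowest energy in that sector at $\Gamma=0$, and define the *crossing fields*

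$$\Gamma_{N,n}=\tfrac12(E_{n-1}-E_n),\qquad n=1,\dots,N. \tag{7}$$

**Theorem 2.** *For every isotropic model, $\Gamma_{N,1}\ge\dots\ge\Gamma_{N,N}$, and for every real $\Gamma$,*

$$\Delta_N(\Gamma)=2\min_n|\Gamma-\Gamma_{N,n}| . \tag{8}$$

*Proof.* The ordering is the convexity property of Ref. [11], and we include a short derivation. In (5) take $\Gamma=0$, all $w_i=w$ and all $z_i=z$. Then

$$F=\sum_n c_n(t)(zw)^n,\qquad c_n(t)=\langle 1_n|e^{-tH}|1_n\rangle>0,$$

where $|1_n\rangle$ is the sum of the basis vectors of sector $n$. The product $zw$ takes every value outside $(-\infty,0]$. Thus $\sum_n c_ns^n$ has only real zeros, and Newton's inequalities give $c_n^2\ge c_{n-1}c_{n+1}$.

The off-diagonal elements of $H$ are nonpositive. Each sector therefore has a nonnegative ground state, which overlaps $|1_n\rangle$. It follows that $-t^{-1}\ln c_n\to E_n$, and so $2E_n\le E_{n-1}+E_{n+1}$.

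At field $\Gamma$ the sector energies $E_n-\Gamma(N-2n)$ form a convex sequence with successive differences $2(\Gamma-\Gamma_{N,n})$. If the minimum is at $n$, the lowest level of the opposite parity is at $n-1$ or $n+1$. Theorem 1 now gives (8). ∎

In particular, no excitation at fixed magnetization can lie below the gap set by the neighboring sectors. For a Heisenberg antiferromagnet on a connected bipartite graph with equal sublattices, this and the Lieb–Mattis ordering [12] show that no singlet excitation lies below the lowest triplet.

## III. Size dependence of the energy gap

### A. Isotropic case

Fix one isotropic Hamiltonian for each $N$ in an infinite set of sizes. For a positive function $\psi$, define

$$W(\psi)=\{\Gamma:\ \Delta_N(\Gamma)<\psi(N)\text{ for infinitely many }N\}.$$

These are the fields at which some series of sizes beats the rate $\psi$. We write $|A|$ for Lebesgue measure. We write $\mathcal H^\omega$ for Hausdorff measure with gauge $\omega$, a continuous increasing function with $\omega(0)=0$.

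#### 1. Lower bound for almost every field

By (8), the set $\{\Gamma:\Delta_N<\epsilon\}$ is a union of $N$ intervals of length $\epsilon$. Hence

$$|\{\Gamma:\Delta_N(\Gamma)<\epsilon\}|\le N\epsilon. \tag{9}$$

For each $k$, the intervals with $N\ge k$ and $\epsilon=\psi(N)$ cover $W(\psi)$. Letting $k\to\infty$ proves the following.

**Theorem 3.** *For arbitrary graphs and isotropic couplings obeying (3), $|W(\psi)|=0$ if $\sum_N N\psi(N)<\infty$, and $\mathcal H^\omega(W(\psi))=0$ if $\sum_N N\omega(\psi(N))<\infty$. In particular, for almost every $\Gamma$ and every $\epsilon>0$,*

$$\Delta_N(\Gamma)\ge N^{-2}(\ln N)^{-1-\epsilon}\quad\text{for all large }N. \tag{10}$$

Taking $\omega(r)=r^s$ gives $\dim W(N^{-\tau})\le2/\tau$. The fields that allow a closing faster than every power therefore have Hausdorff dimension zero.

#### 2. Arbitrarily rapid closing

We next show that such fields exist. Consider rings or $d$-dimensional tori with $b_i=0$ and fixed finite-range couplings $J(i-j)$ and $J^z(i-j)$. For $d\ge2$ we take the side lengths pairwise coprime with bounded ratios, for example $L\times(L+1)$. The one-magnon energy and spin reversal give $\Gamma_{N,1}=-\Gamma_{N,N}=\Gamma_s$, where

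$$\Gamma_s=\sum_{r\ne0}\,[J(r)-J^z(r)]$$

is the saturation field. We assume $\Gamma_s>0$.

**Theorem 4.** *Take any infinite series of such lattices.*

*(i) Let $\psi_1,\psi_2,\dots$ be positive functions with $N\psi_j(N)\to0$. There is a dense $G_\delta$ subset of $(-\Gamma_s,\Gamma_s)$ such that, for each $\Gamma$ in it and each $j$, $\Delta_N(\Gamma)/\psi_j(N)\to1$ along a subseries of sizes.*

*(ii) For $d=1$ and almost every $\Gamma\in(-\Gamma_s,\Gamma_s)$,*

$$0=\liminf N\Delta_N<\limsup N\Delta_N<\infty .$$

A dense $G_\delta$ set is uncountable in every interval. By (i), one and the same field can show $\Delta_N\sim N^{-3}$, $\Delta_N\sim e^{-N}$ and $\Delta_N\sim1/N!$ along three different series.

*Proof.* We first show that $\Delta_N(\Gamma)\to0$ for $|\Gamma|<\Gamma_s$. If $\Delta_N>0$, the ground state is unique and has $0<n<N$.

For $d=1$, apply the Lieb–Schultz–Mattis twists $\exp(\pm2\pi i\sum_j j\,n_j/N)$, where $n_j=(1-\sigma^z_j)/2$ [13]. They change the momentum by $\pm2\pi n/N$, so both twisted states are orthogonal to the ground state. Their mean excess energy is

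$$\sum_j\sum_{r>0}J(r)\Bigl(1-\cos\frac{2\pi r}{N}\Bigr)\langle\sigma^x_j\sigma^x_{j+r}+\sigma^y_j\sigma^y_{j+r}\rangle .$$

Therefore

$$\Delta_N\le C_0/N,\qquad C_0=4\pi^2\sum_{r>0}r^2J(r). \tag{11}$$

For $d\ge2$ we use the Oshikawa–Hastings theorem in the form proved in Ref. [14]. It applies to finite-range, charge-conserving, translation-invariant Hamiltonians on tori with sides $L_a$ comparable to $L$. If the ground state is unique and uniformly gapped, then $n/L_a$ is within $O(L^{-k})$ of an integer for every $k$. A uniform gap along a subseries would thus make $n$ divisible by every $L_a$ for large $L$. By coprimality $n$ would be divisible by $N$, contradicting $0<n<N$.

By (8), every open interval $I\subset(-\Gamma_s,\Gamma_s)$ now contains a zero of $\Delta_N$ for all large $N$. By (9), it also contains a point with $\Delta_N\ge\psi_j(N)$ once $N\psi_j(N)<|I|$. By continuity, $\Delta_N=\psi_j(N)$ somewhere in $I$. The open sets

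$$O_{j,k}=\bigcup_{N\ge k}\bigl\{\Gamma:\ |\Delta_N(\Gamma)/\psi_j(N)-1|<1/k\bigr\}$$

are therefore dense in $(-\Gamma_s,\Gamma_s)$. Baire's theorem, applied to their intersection, proves (i).

For (ii), the upper limit is finite by (11). It is positive almost everywhere because, by (9), the set where $N\Delta_N<\epsilon$ for all large $N$ has measure at most $\epsilon$.

By (8) and (11), each closed subinterval of length $C_0/N$ contains a crossing field. For $0<\epsilon<C_0$ and large $N$, the set $\{N\Delta_N<\epsilon\}$ thus fills at least a fraction $\epsilon/4C_0$ of any given $I$. The same bound holds for $W(\epsilon/N)$. By the Lebesgue density theorem this set has full measure in $(-\Gamma_s,\Gamma_s)$, so the lower limit vanishes almost everywhere. ∎

#### 3. Sharp law for the XX and XXZ chains

For nearest-neighbor chains the convergence conditions of Theorem 3 are also necessary. Let $N$ be even and

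$$H=-\frac12\sum_{i=1}^N\bigl(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}-\eta\,\sigma^z_i\sigma^z_{i+1}\bigr)-\Gamma\sum_{i=1}^N\sigma^z_i,\qquad -1<\eta\le1, \tag{12}$$

with periodic boundary conditions. Here $\Gamma_s=1+\eta$. The value $\eta=0$ gives the XX chain, and $\eta=1$ gives the Heisenberg antiferromagnet.

For $\eta=0$, free fermions give $E_n=-2\sin(n\pi/N)/\sin(\pi/N)$. The crossing fields are then [5]

$$\Gamma_{N,n}=\frac{\cos[(2n-1)\pi/2N]}{\cos(\pi/2N)} . \tag{13}$$

For general $\eta$, Appendix B shows that

$$\Gamma_{N,n}=g\Bigl(\frac{2n-1}{2N}\Bigr)+O(N^{-2}), \tag{14}$$

uniformly for $n/N$ in compact subsets of $(0,\frac12)$. The function $g$ is a real-analytic decreasing bijection from $(0,\frac12)$ onto $(0,\Gamma_s)$. For $\eta=0$, Eq. (14) follows directly from (13), with $g(x)=\cos\pi x$.

**Theorem 5.** *Consider the chain (12) with fields in $(0,\Gamma_s)$. Let $\psi$ be positive and nonincreasing, with $\psi\to0$.*

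*(i) For fixed $\Gamma=g(D)$,*

$$\Delta_N=\frac{|g'(D)|}{N}\,\bigl|2\{ND\}-1\bigr|+O(N^{-2}). \tag{15}$$

*(ii) The set $W(\psi)$ has measure zero if $\sum N\psi(N)$ converges, and full measure if it diverges.*

*(iii) Suppose $\omega(r)/r$ increases to infinity as $r\downarrow0$. Then $\mathcal H^\omega(W(\psi))$ is zero if $\sum N\omega(\psi(N))$ converges, and infinite if it diverges.*

*Proof.* The crossing fields are ordered, so for large $N$ only indices with $n/N$ near $D$ matter in (8). The distance from $D$ to the nearest point $(2n-1)/2N$ is $|2\{ND\}-1|/2N$. Inserting (14) and expanding $g$ gives (i). The convergence statements follow from Theorem 3. The divergence statements are proved in Appendix C. ∎

Part (i) extends Eq. (1) to the true gap of the interacting chain. Parts (ii) and (iii) are analogues of the theorems of Khintchine and Jarník on rational approximation. They have three consequences.

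- For almost every field, $\Delta_N<1/(N^2\ln N)$ infinitely often. Thus (10) fails for $\epsilon=0$, and the typical worst-case exponent is exactly $2$, whereas the envelope has exponent $1$.
- For $\tau\ge2$, the fields that allow $\Delta_N<N^{-\tau}$ infinitely often have Hausdorff dimension exactly $2/\tau$.
- For $\kappa>0$ and the gauge $\omega(r)=(\ln 1/r)^{-s}$, the set $W(e^{-\kappa N})$ has infinite measure for $0<s\le2$ and zero measure for $s>2$.

Making the leading term of (1) vanish does not produce these very small gaps. When $N\phi/\pi$ is a half-integer, Eqs. (8) and (13) give $\Delta_N\simeq\pi^2\Gamma/4N^2$. The proofs therefore work with the exact crossing fields.

### B. Anisotropic case

Arbitrarily rapid closing does not require the continuous symmetry. Consider the XY chain with $0<\gamma<1$, $0<\Gamma<\sqrt{1-\gamma^2}$ and even $N$. The expansion in Appendix A of Ref. [4] gives

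$$E_0^+-E_0^-=A\,\alpha^NN^{-1/2}\,[\cos(N\vartheta+\vartheta_0)+o(1)].$$

Here $\alpha=\sqrt{(1-\gamma)/(1+\gamma)}$ and $\cos\vartheta=\Gamma/\sqrt{1-\gamma^2}$, while $A\ne0$ and $\vartheta_0$ are independent of $N$.

In any interval of fields, choose two whose angles make $1,\vartheta'/\pi,\vartheta''/\pi$ rationally independent. By Kronecker's theorem, the splitting has opposite signs at these two fields for infinitely many even $N$. It then vanishes between them. Hence $\bigcup_{N\ge k}\{\Delta_N<\psi(N)\}$ is open and dense for every positive $\psi$ and every $k$, and $W(\psi)$ is a dense $G_\delta$ set.

On the other hand, the gap is exponentially small at every field in this range. What the continuous symmetry provides is thus the polynomial lower bound (10).

## IV. Relation to correlation functions and quantum annealing

Theorem 2 ties the gap to the order parameter $M=\sum_i\sigma^x_i$. Take an isotropic model with $\Delta_N>0$ whose bonds $J_{ij}>0$ form a connected graph. By the Perron–Frobenius theorem, all sector ground states have positive amplitudes, so $M$ has a positive matrix element between those of adjacent sectors. By Theorem 2, one such pair consists of the ground state and a first excited state. Since $\langle M\rangle=0$, we obtain

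$$\Delta_N=-\lim_{t\to\infty}\frac1t\ln\bigl\langle M e^{-t(H-E_{\rm gs})}M\bigr\rangle .$$

The anomalies of Sec. III A are therefore also anomalies of the correlation time of $M$.

The annealing protocol of Ref. [4] sweeps $h$ through zero at fixed $\Gamma$. Under condition (3), Theorem 1 of Ref. [10] gives $\Delta_N(\Gamma,h)\ge2|h|$. Weyl's inequality gives $\Delta_N(\Gamma,h)\ge\Delta_N(\Gamma,0)-2N|h|$. Adding $N$ times the first bound to the second yields

$$\frac{\Delta_N(\Gamma,0)}{N+1}\le\min_h\Delta_N(\Gamma,h)\le\Delta_N(\Gamma,0). \tag{16}$$

Combine this with (10). For any sequence of isotropic models and almost every $\Gamma$, the gap along the whole path exceeds $N^{-3-\epsilon}$ for all large $N$. By the adiabatic theorem [15], a sweep over a bounded range of $h$ then takes polynomial time, with no need to select favorable sizes.

## V. Conclusion

We have shown that the two lowest levels of the models (2), (3) at $h=0$ have opposite parity. In the isotropic case this reduces the full spectral gap to the positions of $N$ level crossings.

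The exponential closing conjectured in Ref. [4] occurs on a dense uncountable set of fields, and so does every faster rate. This holds for all finite-range translation-invariant isotropic models in our class with $\Gamma_s>0$. Such fields have Hausdorff dimension zero. For almost every field the gap is at least $N^{-2}$ up to a logarithmic factor, and the XX and XXZ chains show that this is optimal.

Three questions remain open. We do not decide whether a specified field, such as $\Gamma=0.1$, is exceptional. The sharp law of Theorem 5 is proved only for the chain (12), although Appendix C applies to any isotropic model obeying (3) and (14). In two or more dimensions, Theorem 4 requires coprime side lengths.

## Appendix A: The Lee–Yang property

We use the criterion of Borcea and Brändén [16], rotated from the upper to the right half-plane. Let $T$ be a linear map on polynomials of degree at most one in each $z_i$. If its symbol $T[\prod_i(z_i+w_i)]$ is stable in $(z,w)$, then $T$ maps each stable polynomial to a stable polynomial or to zero.

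By Trotter's formula, Hurwitz's theorem and the invertibility of $e^{-tH}$, it suffices to treat the terms of $H$ separately. A $\sigma^z_i$ field rescales $z_i$ by a positive number and preserves stability.

By (3), each triple $(J^x,J^y,J^z)$ is a nonnegative combination of the four triples $(1,\pm1,\pm1)$. Conjugation by $\sigma^x_j$ reverses the last two signs. The operator $\sigma^x_j$ acts as $f\mapsto z_jf|_{z_j\to1/z_j}$, which preserves stability. Only $(1,1,1)$ and $(1,1,-1)$ remain.

For $(1,1,1)$, the exponential is proportional to $1+s\,\mathrm{SWAP}$ with $s\ge0$. Apart from spectator factors, its symbol is

$$(z_1+w_1)(z_2+w_2)+s\,(z_2+w_1)(z_1+w_2). \tag{A1}$$

The map $m(z)=(z+w_1)/(z+w_2)$ sends the right half-plane into a disc that avoids $0$. Hence $m(z_1)+s\,m(z_2)\ne0$, and (A1) is stable.

For $(1,1,-1)$, the exponential is proportional to $1+2s\Pi$ with $s\ge0$, where $\Pi$ projects on $|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle$. Its symbol is $(z_1+w_1)(z_2+w_2)+s(z_1+z_2)(w_1+w_2)$. This is (A1) with $z_2$ and $w_2$ exchanged, so it is stable too. This proves (4).

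## Appendix B: Crossing fields of the XXZ chain

We derive (14) by the Euler–Maclaurin method of Ref. [6], justified by the condensation theorem of Ref. [7].

### 1. Known results

For $\eta=\cos\zeta$ with $0<\zeta<\pi$, put

$$p(\lambda)=2\arctan\bigl(\cot\tfrac\zeta2\tanh\lambda\bigr),\qquad \theta(\lambda)=2\arctan(\cot\zeta\tanh\lambda).$$

For $\eta=1$, put $p=2\arctan2\lambda$ and $\theta=2\arctan\lambda$. Yang and Yang [17] proved that for $n\le N/2$,

$$E_n=\frac{N\eta}{2}+\sum_{a=1}^n\varepsilon(\lambda_a),\qquad \varepsilon=-2(\cos p+\eta).$$

The roots $\lambda_a$ are real, are symmetric about $0$, and satisfy

$$\xi_N(\lambda_a)=\frac{a-(n+1)/2}{N},\qquad \xi_N(\lambda)=\frac{p(\lambda)}{2\pi}-\frac1{2\pi N}\sum_b\theta(\lambda-\lambda_b). \tag{B1}$$

Let $K=\theta'/2\pi$ and $K_Qf(\lambda)=\int_{-Q}^QK(\lambda-\mu)f(\mu)\,d\mu$. The kernel has constant sign, and $\|K_Q\|_\infty<1$ for finite $Q$. Define

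$$(1+K_Q)\rho(\cdot|Q)=\frac{p'}{2\pi},\qquad \mathcal D(Q)=\int_{-Q}^Q\rho(\lambda|Q)\,d\lambda .$$

For $0<D<\frac12$ there is a unique finite $q$ with $\mathcal D(q)=D$ [17]. Kozlowski's theorem [7] states that if $n/N\to D$, then for every bounded Lipschitz function $f$,

$$\frac1N\sum_af(\lambda_a)\to\int_{-q}^qf(\lambda)\rho(\lambda|q)\,d\lambda . \tag{B2}$$

We need two positivity properties. The first is $\rho(\lambda|Q)>0$ for all real $\lambda$. For $K\le0$ this follows from the Neumann series. For $K>0$ it follows by iterating

$$\rho(\lambda|Q)=\rho(\lambda|\infty)+\int_{|\mu|>Q}R(\lambda-\mu)\rho(\mu|Q)\,d\mu ,$$

where $\rho(\cdot|\infty)$ and $R=(1+K_\infty)^{-1}K$ are positive and $\int R\le\frac12$ [7,17].

The second is $\mathcal D'(Q)>0$. Differentiating the integral equation and using the symmetry of $K$ gives $\mathcal D'(Q)=2\rho(Q|Q)Z(Q)$, where

$$Z=(1+K_Q)^{-1}1=(1-K_Q^2)^{-1}(1-K_Q)1>0 .$$

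### 2. Expansion of the energy

Take any sequence with $N\to\infty$ and $n/N\to D\in(0,\frac12)$. Weak convergence is uniform over families of functions with a common bound and a common Lipschitz constant. By (B2), $\xi_N$ and each of its derivatives therefore converge uniformly on $\mathbb R$. The limit of $\xi_N$ is $\int_0^\lambda\rho(\mu|q)\,d\mu$, which is strictly increasing and equals $D/2$ at $q$.

For large $N$, all roots thus lie in $[-q-1,q+1]$, and $\rho_N\equiv\xi_N'$ is bounded below there by a positive constant. Define $Q$ by $\xi_N(Q)=n/2N$, so that $Q\to q$.

The values $\xi_N(\lambda_a)$ in (B1) are the midpoints of $n$ cells of length $1/N$. The midpoint Euler–Maclaurin formula for $f\circ\xi_N^{-1}$ gives, for smooth $f$,

$$\frac1N\sum_af(\lambda_a)=\int_{-Q}^Qf\rho_N\,d\lambda-\frac{f'(Q)-f'(-Q)}{24N^2\rho_N(Q)}+O(N^{-4}). \tag{B3}$$

Inserting this in the derivative of $\xi_N$, we find, uniformly in $\lambda$,

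$$(1+K_Q)\rho_N(\lambda)=\frac{p'(\lambda)}{2\pi}+\frac{K'(\lambda+Q)-K'(\lambda-Q)}{24N^2\rho_N(Q)}+O(N^{-4}).$$

The inverse of $1+K_Q$ is uniformly bounded, so $\rho_N=\rho(\cdot|Q)+O(N^{-2})$. We may therefore replace $\rho_N(Q)$ by $\rho(Q|Q)$ in both denominators. Solving for $\rho_N$ and using (B3) with $f=1$ and $f=\varepsilon$ gives

$$\frac nN=\mathcal D(Q)+\frac{\mathcal D_1(Q)}{N^2}+O(N^{-4}),\qquad \frac{E_n}N=e(Q)+\frac{e_1(Q)}{N^2}+O(N^{-4}).$$

The four coefficient functions do not depend on $N$ or on the sequence. They are real-analytic in $Q>0$, as one sees by rescaling $[-Q,Q]$ to $[-1,1]$. Since $\mathcal D'>0$, we can eliminate $Q$ and obtain

$$E_n=N\,u(n/N)+N^{-1}u_1(n/N)+O(N^{-3}), \tag{B4}$$

with $u$ and $u_1$ analytic on $(0,\frac12)$.

The remainder is uniform for $n/N$ in a compact subset of $(0,\frac12)$. Otherwise $N^3$ times the remainder would diverge along a sequence with convergent $n/N$, which we have just excluded. Taking the difference (7) proves (14) with $g=-u'/2$.

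Finally, $g$ is nonincreasing by Theorem 2. By (8) and (11), adjacent crossing fields differ by at most $C_0/N$. Also $\Gamma_{N,1}=\Gamma_s$, and spin reversal gives $\Gamma_{N,N/2}=-\Gamma_{N,N/2+1}$. Hence $g\to\Gamma_s$ at $0$ and $g\to0$ at $\frac12$. Being analytic and nonconstant, $g$ is strictly decreasing, and the zeros of $g'$ are isolated.

## Appendix C: Size of the sets of fields

The argument follows the method of regular and ubiquitous systems [18]. It applies because the error in (14) is no larger, up to a constant, than the spacing of fractions with denominators of order $N$.

Assume $\sum N\psi(N)=\infty$. Fix a compact interval $I_0\subset(0,\frac12)$ on which $g'\ne0$, and let $I\subset I_0$ be any closed interval. The constants $c,C>0$ below depend on $I_0$ but not on $I$. The index $k$ is taken large, depending on $I$.

Put $T=2^k$. Consider the reduced fractions $(2n-1)/2N\in I$ with $N$ even and $T<N\le2T$. For each $N$, inclusion–exclusion counts $|I|\varphi(2N)+O(N^{1/2})$ of them, where $\varphi$ is Euler's function. Since $\varphi(4m)\ge2\varphi(m)$ and $\sum_{m\le T}\varphi(m)\sim3T^2/\pi^2$, their total number lies between $c|I|T^2$ and $C|I|T^2$. Any two of them are at least $1/(16T^2)$ apart.

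List these fractions in increasing order and keep every $\ell$-th one. By (14), a large fixed $\ell$ makes the corresponding crossing fields at least $4^{-k}$ apart. These fields form a set $X_k$ within $O(4^{-k})$ of $g(I)$, with

$$c|I|4^k\le\#X_k\le C|I|4^k .$$

Let $r_k=\frac12\min(\psi(2^{k+1}),4^{-k})$ and $m_k=4^kr_k$. Cauchy condensation gives $\sum m_k=\infty$. Let $U_k$ be the union of the disjoint open intervals of radius $r_k$ about the points of $X_k$. By (8), each $\Gamma\in U_k$ has $\Delta_N<\psi(N)$ for some even $N\in(T,2T]$. Thus

$$\limsup U_k\subset W(\psi)\cap g(I),\qquad c|I|m_k\le|U_k|\le C|I|m_k .$$

For $j<k$, one interval of $U_j$ meets at most $2r_j4^k+2$ intervals of $U_k$. Therefore

$$|U_j\cap U_k|\le C|I|\,\bigl(m_jm_k+4^{j-k}m_k\bigr).$$

The second-moment form of the Borel–Cantelli lemma now gives

$$|\limsup U_k|\ \ge\ \limsup_{k_1\to\infty}\frac{\bigl(\sum_{k\le k_1}|U_k|\bigr)^2}{\sum_{j,k\le k_1}|U_j\cap U_k|}\ \ge\ c|I| .$$

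So $W(\psi)$ fills a fixed positive fraction of every subinterval of $g(I_0)$. By the Lebesgue density theorem it has full measure there. Countably many intervals $g(I_0)$ cover $(0,\Gamma_s)$ up to a countable set. This proves Theorem 5(ii).

For (iii) we use the mass transference principle of Beresnevich and Velani [19]. Let $r_i\to0$ and let $\omega(r)/r$ be monotone. Suppose almost every point of an interval $B$ lies in infinitely many of the intervals with centers $x_i$ and radii $\omega(r_i)$. Then the points of $B$ lying in infinitely many of the intervals with radii $r_i$ have $\mathcal H^\omega$-measure equal to $\mathcal H^\omega(B)$.

Take the centers $\Gamma_{N,n}$ and the radii $\psi(N)/2$. Suppose $\sum N\omega(\psi(N))$ diverges. Since $\omega(r/2)\ge\omega(r)/2$ for small $r$, part (ii) applies to the rate $2\omega(\psi/2)$. By (8), this is exactly the hypothesis of the principle. Since $\omega(r)/r\to\infty$, we have $\mathcal H^\omega(B)=\infty$, and Theorem 5(iii) follows.
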